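# Simple local group schemes over the affine line: a short proof in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otabe, Tonini and Zhang proved that in characteristic $p>5$ every finite local non-abelian simple group scheme is a quotient of Nori's fundamental group scheme of the affine line. Their proof goes case by case through the classification of simple Lie algebras. We give a short uniform proof that uses only textbook facts about restricted Lie algebras. It works for every prime $p$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Write $\pi_A^{\rm loc}(\mathbb A^1_k)$ for the set of finite local $k$-group schemes that are quotients of Nori's fundamental group scheme of $\mathbb A^1_k$. A finite local $G$ lies in this set if and only if some $G$-torsor over $\mathbb A^1_k$ has no reduction to a proper closed subgroup scheme.

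### Previous results

Otabe [O1] proposed a purely inseparable analogue of Abhyankar's conjecture: $\pi_A^{\rm loc}(\mathbb A^1_k)$ should consist of the finite local group schemes without nontrivial characters. He proved this for Frobenius kernels of simply connected semisimple groups [O1] and for solvable group schemes [O2].

Otabe, Tonini and Zhang [OTZ, Theorem 1.4] proved it for all non-abelian simple group schemes when $p>5$. They also treated $p=5$ apart from one Hamiltonian family, and certain families for $p=2,3$. Their proof uses the Block–Wilson–Strade–Premet classification, separate computations for the graded and non-graded Cartan type families, and a Bertini theorem from [O1]. I know of no other proof.

### What is new

**Theorem A.** *For every prime $p$, every finite local non-abelian simple $k$-group scheme belongs to $\pi_A^{\rm loc}(\mathbb A^1_k)$.*

This contains the main theorem of [OTZ] and settles the remaining cases in characteristics $2$, $3$ and $5$. The proof uses no classification, no Bertini theorem, and no result of [O1], [O2] or [OTZ].

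We write $x^p$ for $x^{[p]}$ and call $x$ *nilpotent* if $x^{p^r}=0$ for some $r$. "Generate" means "generate as a $p$-subalgebra" unless stated otherwise. A restricted Lie algebra is *simple* if it is finite-dimensional, non-abelian, and has no nonzero proper $p$-ideal. Theorem A follows from a statement about such algebras.

**Theorem B.** *Let $\mathfrak g$ be a simple restricted Lie algebra over $k$. There is a nilpotent element $\nu(s)\in\mathfrak g[s]=\mathfrak g\otimes k[s]$ whose coefficients generate $\mathfrak g$.*

To find $\nu$, we choose a torus that is as generic as possible subject to having a rational parametrization. The nilpotent part of a generic root vector is then a rationally parametrized family of nilpotent elements. For a suitable root, this family generates either $\mathfrak g$ or a maximal $p$-subalgebra. In the second case one explicit extra parameter finishes the proof.

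**Sources of ideas.** Section 2 is Cartier descent (see [K, §5]) applied to the logarithmic derivative of the Artin–Hasse exponential. That exponential also appears in [OTZ]. Lemma 2 is a polynomial form of the toral switching of Winter [W], developed by Wilson and Premet (see [PS, §2]). The group $W$ in Section 3 is a Galois-theoretic version of Farnsteiner's toral stabilizer (see [BFS, §1]). Everything needed from these methods is proved below.

### Standard facts

We use Engel's theorem and the following facts. See [DG, II, §7] for the first and [SF, Chapter 2] for the others.

* **(F1)** The functor $\operatorname{Lie}$ is an equivalence between finite group schemes of height at most one and finite-dimensional restricted Lie algebras. Closed subgroups correspond to $p$-subalgebras, and normal ones to $p$-ideals.
* **(F2)** In a finite-dimensional restricted Lie algebra over a perfect field, each $x$ has a unique Jordan decomposition $x=x_s+x_n$ into commuting semisimple and nilpotent parts. Over an algebraically closed field, $x_s$ is a linear combination of *toral* elements ($z^p=z$) lying in the span of $x,x^p,x^{p^2},\dots$.
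* **(F3)** (Poincaré–Birkhoff–Witt.) Let $M$ be a $p$-subalgebra of codimension $e$ in $L$. The restricted $L$-module induced from the trivial one-dimensional $M$-module has dimension $p^e$. The annihilator in $L$ of its canonical generator is $M$.
* **(F4)** (Jacobson's formula.) If the elements $(\operatorname{ad}x)^iy$, $i\ge0$, commute with one another, then $(x+y)^p=x^p+y^p+(\operatorname{ad}x)^{p-1}y$.

A simple restricted Lie algebra has zero centre. It is generated by any nonzero Lie ideal $I$, since the elements $y^{p^j}$ with $y\in I$ and $j\ge0$ span a $p$-ideal.

## 2. Theorem B implies Theorem A

Let $G$ be finite, local, non-abelian and simple. Its Frobenius kernel is nontrivial and normal, so $G$ has height one. By (F1), $\mathfrak g=\operatorname{Lie}G$ is simple. Take $\nu$ as in Theorem B.

View $\mathfrak g$ as the left-invariant derivations of $k[G]$, so that $\mathfrak g[t]$ acts on $B=k[G][t]$ by $k[t]$-linear derivations. Put $s=t^p$ and $\partial=d/dt$, and define
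$$
A=\sum_{i\ge0}t^{p^i-1}\,\nu(s)^{p^i}\in\mathfrak g[t],\qquad D=\partial+A .
$$
The sum is finite because $\nu$ is nilpotent. The operator $\nu(s)$ commutes with $t$ and $\partial$, and $(p-1)!=-1$. Hence
$$
(\operatorname{ad}\partial)^{p-1}A=-\sum_{i\ge1}t^{p^i-p}\,\nu(s)^{p^i}=-A^p .
$$
Since $\partial^p=0$, (F4) gives $D^p=0$. Also $Dt=1$.

Let $B_0=\ker D$, a $k[s]$-subalgebra of $B$. If $D^{j+1}f=0$ with $j<p$, then $D^jf\in B_0$, and $D^j$ kills $f-t^jD^jf/j!$. By induction, $B=\sum_{j<p}B_0t^j$. Applying powers of $D$ shows that the sum is direct. Thus
$$B_0\otimes_{k[s]}k[t]=B.$$
As $D$ commutes with left translations, $G$ acts on $P=\operatorname{Spec}B_0$. The pullback of $P$ along the finite faithfully flat map $\mathbb A^1_t\to\mathbb A^1_s$ is the trivial torsor $G\times\mathbb A^1_t$. So $P$ is a $G$-torsor over $\mathbb A^1_s$.

Suppose $P$ reduces to a closed subgroup $H$. Then $P$ contains an $H$-torsor $Q$ as a closed subscheme. Its pullback $Q'\subset G\times\mathbb A^1_t$ surjects onto $\mathbb A^1_t$. Since $G$ has only one point, $Q'$ contains the reduced subscheme $\{1\}\times\mathbb A^1_t$. Therefore $Q'=H\times\mathbb A^1_t$.

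Let $J\subset k[G]$ be the ideal of $H$. The ideal $J[t]$ of $Q'$ is generated, as an ideal, by elements of $B_0$, so it is $D$-stable. Hence every coefficient of $A$ preserves $J$ and lies in $\operatorname{Lie}H$.

The terms of $A$ whose degree is divisible by $p$ add up to $\nu(t^p)$. So $\operatorname{Lie}H$ contains all coefficients of $\nu$. Thus $\operatorname{Lie}H=\mathfrak g$ and $H=G$. ∎

## 3. A generic torus

From now on $\mathfrak g$ is a simple restricted Lie algebra over $k$. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A subscript field denotes extension of scalars.

The algebra $L=\mathfrak g_\Omega$ is again simple. Indeed, the $p$-ideals of a given dimension form a closed subvariety of a Grassmannian over $k$, and this has a $k$-point if it has an $\Omega$-point.

The group $\operatorname{Aut}(\Omega/k)$ acts semilinearly on $L$. It preserves the bracket, the $p$-map, and $E_\Omega$ for every subspace $E\subset\mathfrak g$. Every $k$-isomorphism between finitely generated $k$-subalgebras of $\Omega$ extends to an automorphism of $\Omega$.

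Call a subfield $F\subset\Omega$ *admissible* if it is the perfect closure of $k(u_1,\dots,u_m)$, where $m\geq0$ and the $u_i$ are algebraically independent. Adjoining a further transcendental and taking the perfect closure preserves admissibility.

For $w\in L$, let $C(w)$ be the smallest subspace of $\mathfrak g$ with $w\in C(w)_\Omega$. If $w=\sum w_j\otimes\lambda_j$ with the $\lambda_j$ linearly independent over $k$, then $C(w)$ is the span of the $w_j$.

**Lemma 1.** *To prove Theorem B, it suffices to find an admissible $F$ and a nilpotent $w\in\mathfrak g_F$ such that $C(w)$ generates $\mathfrak g$.*

*Proof.* Replace the $u_i$ by suitable $p$-power roots and clear denominators. Then $w\in\mathfrak g[u_1,\dots,u_m]$, and its coefficients span $C(w)$. Substitute $u_i=s^{N^i}$, with $N$ larger than all exponents in $w$. The result is nilpotent and has the same nonzero coefficients. ∎

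Let $d$ be the largest number of linearly independent commuting toral elements in $L$. We have $d\ge1$: otherwise every element is nilpotent by (F2), and $L$ has nonzero centre by Engel's theorem.

Call a $d$-tuple of such elements a *frame*. Frames are the $\Omega$-points of a variety over $k$, so there is a frame with coordinates in $k$. Among all frames with coordinates in some admissible field, **choose $\mathbf h=(h_1,\dots,h_d)$ so that the ring $k[\mathbf h]$ generated by its coordinates has maximal transcendence degree.** From now on $F$ denotes an admissible field containing $k[\mathbf h]$. We enlarge it when needed.

Put
$$T=\bigoplus_i\Omega h_i,\qquad \Lambda=\bigoplus_i\mathbb F_ph_i,\qquad \Lambda^*=\operatorname{Hom}(\Lambda,\mathbb F_p).$$
Then $\Lambda$ is the set of toral elements of $T$. We extend each $\gamma\in\Lambda^*$ linearly to $T$, and $\ker\gamma$ means its kernel in $T$. The weight decomposition $L=\bigoplus_{\gamma\in\Lambda^*}L_\gamma$ is defined over $F$. A *root* is a nonzero $\gamma$ with $L_\gamma\ne0$. Roots exist because $T$ is not central.

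Let $\Gamma\subset\operatorname{Aut}(\Omega/k)$ be the stabilizer of the set $\Lambda$, and let $W$ be its image in $\operatorname{GL}(\Lambda)$. For $\sigma\in\Gamma$ we have $\sigma L_\gamma=L_{\gamma\circ\sigma^{-1}}$.

For a root $\beta$ and $z\in\Lambda\cap\ker\beta$, define the transvection $\tau_{\beta,z}\in\operatorname{GL}(\Lambda)$ by $\tau_{\beta,z}(h)=h+\beta(h)z$. The set
$$Z_\beta=\{z\in\Lambda\cap\ker\beta:\ \tau_{\beta,z}\in W\}$$
is a subgroup of $\Lambda$.

**Lemma 2.** *Let $\beta$ be a root, let $0\neq y\in L_\beta\cap\mathfrak g_F$, and let $u\in\Omega$ be transcendental over $F$.*

*(a) There are $\eta\in\mathfrak g_F[u]$ and $\sigma\in\operatorname{Aut}(\Omega/k)$ such that $\eta\equiv uy \pmod{u^2}$ and $\sigma h_i=h_i+\beta(h_i)\eta$ for all $i$.*

*(b) The element $y_s$ lies in the $\Omega$-span of $Z_\beta$.*

*Proof.* (a) Since $(\operatorname{ad}y)^2T=0$, the elements $y^{p^j}$ with $j\ge1$ have weight zero. So the first linear dependence among $y,y^p,y^{p^2},\dots$ has the form
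$$
\sum_{j=1}^rc_j\,y^{p^j}=0,\qquad c_j\in F,\quad c_r=1. \tag{1}
$$
Define $f_r,\dots,f_0$ by
$$
f_r=0,\qquad f_{j-1}^{\,p}=f_j+c_ju^{p^r}\quad(1\le j\le r). \tag{2}
$$
As $F$ is perfect, descending induction shows that for $j<r$ we have $f_j\in F[u^{p^j}]$, with lowest term $u^{p^j}$.

Put $\eta=\sum_{j<r}f_j\,y^{p^j}$. Then $\eta\equiv uy\pmod{u^2}$ and $[h_i,\eta]=\beta(h_i)f_0\,y$. By (1) and (2), $\eta^p+f_0\,y=\eta$. Consequently the elements $h_i(u)=h_i+\beta(h_i)\eta$ commute with one another, and (F4) gives
$$h_i(u)^p=h_i+\beta(h_i)(\eta^p+f_0\,y)=h_i(u).$$
They are linearly independent because they are so at $u=0$. Thus $\mathbf h(u)$ is a frame over an admissible field.

Setting $u=0$ gives a surjection $k[\mathbf h(u)]\to k[\mathbf h]$ of finitely generated domains. A nonzero kernel would strictly lower the transcendence degree, contrary to the choice of $\mathbf h$. So this map is an isomorphism, and its inverse extends to the required $\sigma$.

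(b) By (F2), it suffices to show that every toral element of the form $z=\sum_{j<r}b_jy^{p^j}$, with $b_j\in\Omega$, lies in $Z_\beta$. Since $z=z^p$ has weight zero, maximality of $d$ gives $z\in\Lambda$. Since $[z,y]=0$, we have $\beta(z)=0$.

The linear relation $z^p-z=0$ among $y,\dots,y^{p^r}$ is a multiple of (1). Write the multiplier as $\lambda^{p^r}$ with $\lambda\in\Omega$, and put $b_r=0$. Then $b_{j-1}^{\,p}=b_j+c_j\lambda^{p^r}$. Comparing with (2) gives $b_j=f_j(\lambda)$, so $z=\eta(\lambda)$.

Hence $\mathbf h(\lambda)=\tau_{\beta,z}\mathbf h$. In particular $k[\mathbf h(\lambda)]=k[\mathbf h]$, which has the same transcendence degree as $k[\mathbf h(u)]$. So the surjection $k[\mathbf h(u)]\to k[\mathbf h(\lambda)]$ given by $u\mapsto\lambda$ is also an isomorphism. Extending it to $\Omega$ and composing with $\sigma$, we obtain an automorphism taking $\mathbf h$ to $\tau_{\beta,z}\mathbf h$. Thus $z\in Z_\beta$. ∎

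**Lemma 3.** *Let $\alpha$ be a root with $|Z_\alpha|$ minimal. Every root $\beta$ with $\beta(Z_\alpha)\ne0$ lies in the orbit $W\alpha$.*

*Proof.* Choose $z\in Z_\alpha$ with $\beta(z)=1$. Suppose that $\alpha(Z_\beta)=0$. Then for each $z'\in Z_\beta$,
$$\tau_{\beta,z'}\,\tau_{\alpha,z}=\tau_{\alpha,z'}\,\tau_{\alpha,z}\,\tau_{\beta,z'},$$
because both sides send $h$ to $h+\alpha(h)z+(\alpha+\beta)(h)z'$. So $\tau_{\alpha,z'}\in W$, and hence $Z_\beta\subset Z_\alpha$. The inclusion is strict because $z\notin Z_\beta$. This contradicts minimality.

Therefore some $z'\in Z_\beta$ has $\alpha(z')=1$, and $\alpha\circ\tau_{\beta,z'}=\alpha+\beta=\beta\circ\tau_{\alpha,z}$. ∎

## 4. Proof of Theorem B

Fix $\alpha$ as in Lemma 3. Let $x_1,\dots,x_l$ be an $F$-basis of $L_\alpha\cap\mathfrak g_F$. Put $x=\sum t_ix_i$, with $t_1,\dots,t_l$ algebraically independent over $F$.

The substitution $t_i\mapsto t_i+1$, fixing $F$ and the other $t_j$, extends to an element of $\Gamma$ that sends $x$ to $x+x_i$. So $L_\alpha$ is spanned by $\Gamma$-conjugates of $x$. It follows that
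$$
\text{for every }\beta\in W\alpha,\ \text{the space }L_\beta\text{ is spanned by }\Gamma\text{-conjugates of }x. \tag{3}
$$

Enlarge $F$ so that $x\in\mathfrak g_F$, and put $a=x_s$. Both $a$ and $x_n=x-a$ lie in $\mathfrak g_F$. By Lemma 2(b), $a$ lies in the span of $Z_\alpha$. In particular $a\in\ker\alpha$.

Let $\mathfrak m\subset\mathfrak g$ be the $p$-subalgebra generated by $C(x_n)$. If $\mathfrak m=\mathfrak g$, Lemma 1 finishes the proof. **Assume from now on that $\mathfrak m\ne\mathfrak g$.**

### Step 1. The element $a$ is nonzero

Suppose $a=0$, and put $C=C(x)=C(x_n)$. The space $C_\Omega$ is stable under $\operatorname{Aut}(\Omega/k)$. By (3), it contains $L_\alpha$, and therefore $\sigma L_\alpha$ for every $\sigma\in\operatorname{Aut}(\Omega/k)$.

Let $\beta$ be any root and let $0\ne y\in L_\beta\cap\mathfrak g_F$. Take $u$ and $\sigma$ as in Lemma 2(a). The projection of $x$ to the weight space $\sigma L_\alpha$ of the frame $\sigma\mathbf h$ is
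$$
x(u)=\prod_i\Bigl(1-\bigl(\operatorname{ad}(\sigma h_i)-\alpha(h_i)\bigr)^{p-1}\Bigr)x=x+ux'+\cdots\ \in\mathfrak g_F[u].
$$
It lies in $C_\Omega$. As $u$ is transcendental over $F$, its coefficient $x'$ also lies in $C_\Omega$.

Comparing coefficients of $u$ in $[\sigma h_i,x(u)]=\alpha(h_i)x(u)$ gives
$$[h_i,x']+\beta(h_i)[y,x]=\alpha(h_i)x'.$$
Since $[y,x]$ has weight $\alpha+\beta$, these equations say that $x'+[y,x]\in L_\alpha$. Hence $[y,x]\in C_\Omega$.

Also $[L_0,x]\subset L_\alpha\subset C_\Omega$. So $[L,x]\subset C_\Omega$. Expanding $x$ in a $k$-basis of $\Omega$ now gives $[\mathfrak g,C]\subset C$. Thus $C$ is a nonzero Lie ideal and generates $\mathfrak g$, contrary to $\mathfrak m\ne\mathfrak g$.

### Step 2. The $p$-subalgebra $\mathfrak m$ is maximal, and $L=\mathfrak m_\Omega\oplus T$

Let $\Sigma$ be the set of roots $\beta$ with $\beta(a)\ne0$. It is nonempty because $a$ is not central. The Lie subalgebra generated by the $L_\beta$ with $\beta\in\Sigma$ is normalized by these spaces and by the centralizer of $a$, so it is an ideal. Hence
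$$
\text{the spaces }L_\beta,\ \beta\in\Sigma,\text{ generate }L. \tag{4}
$$

Since $a$ lies in the span of $Z_\alpha$, Lemma 3 gives $\Sigma\subset W\alpha$. For $\sigma\in\Gamma$ we have $\sigma x=\sigma x_n+\sigma a$. Here $\sigma x_n\in\mathfrak m_\Omega$, and $\sigma a\in T$ commutes with $\sigma x$. So (3) yields
$$
L_\beta\subset\mathfrak m_\Omega+\ker\beta\qquad(\beta\in\Sigma). \tag{5}
$$

Let $M$ be any proper $p$-subalgebra of $L$ containing $\mathfrak m_\Omega$. Let $V$ be the induced module of (F3), with generator $v$. It is faithful, because its annihilator in $L$ is a $p$-ideal contained in $M$. Write $v=\sum_{\gamma\in\Lambda^*}v_\gamma$ for the decomposition into $T$-weight components.

Let $y\in L_\beta$ with $\beta\in\Sigma$. By (5), there is $b\in\ker\beta$ with $y-b\in\mathfrak m_\Omega$. Then $yv=bv$. Taking components of weight $\gamma+\beta$ gives
$$
y\,v_\gamma=\gamma(b)\,v_{\gamma+\beta}. \tag{6}
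$$
By (4) and (6), the $v_\gamma$ span a submodule. It contains $v$, so it is $V$. Hence $\dim V\le p^d$, and $M$ has codimension at most $d$.

An element of $T\cap M$ kills $v$, hence every $v_\gamma$, hence $V$. So $T\cap M=0$. We conclude that $L=M\oplus T$ and that the $v_\gamma$ form a basis of $V$.

This applies in particular to $\mathfrak m_\Omega$. Comparing dimensions shows that every such $M$ equals $\mathfrak m_\Omega$. Thus $\mathfrak m$ is a maximal $p$-subalgebra of $\mathfrak g$.

### Step 3. A line of nilpotent elements that leaves $\mathfrak m_\Omega$

The algebra $L$ does not kill $v_\alpha$, since $T$ does not. By (4), there are $\beta\in\Sigma$ and $y\in L_\beta\cap\mathfrak g_F$ with $yv_\alpha\ne0$. Let $b$ be the $T$-component of $y$ in $L=\mathfrak m_\Omega\oplus T$. This decomposition is defined over $F$, so $b\in\mathfrak g_F$. By (5) and (6), $\beta(b)=0$ and $\alpha(b)\ne0$.

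Rescale $x$ and $y$ by elements of $F^\times$, which does not change $C(x_n)$, so that
$$\alpha(a)=\beta(b)=0,\qquad \beta(a)=\alpha(b)=1 .$$

Identify $V$ with the group algebra $\Omega[\Lambda^*]$ by $v_\gamma=e^\gamma$. Each $h\in T$ acts as the derivation $e^\gamma\mapsto\gamma(h)e^\gamma$. By (6), $x$ and $y$ act as the derivations $e^\alpha a$ and $e^\beta b$.

Put $\xi=e^\alpha-1$, so that $\xi^p=0$, $a(\xi)=0$ and $b(\xi)=e^\alpha$. As operators on $V$,
$$x_n=\xi a,\qquad [y,x_n]=e^{\alpha+\beta}a-\xi e^\beta b .$$
Therefore, modulo $\xi^{i+1}V$,
$$
x_n(\xi^ie^\gamma)\equiv0,\qquad [y,x_n](\xi^ie^\gamma)\equiv(\gamma(a)-i)\,\xi^ie^{\gamma+\beta}.
$$
Both operators preserve the filtration $V\supset\xi V\supset\dots\supset\xi^pV=0$. Iterating the second congruence and using $\beta(a)=1$, we obtain
$$
[y,x_n]^p(\xi^ie^\gamma)\equiv\prod_{j\in\mathbb F_p}\bigl(\gamma(a)+j\bigr)\,\xi^ie^\gamma=\bigl(\gamma(a)^p-\gamma(a)\bigr)\,\xi^ie^\gamma. \tag{7}
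$$

We cancel this by an element of $T$. Write $a=\sum a_ih_i$ with $a_i\in F$, and set
$$a'=\sum a_i^{1/p}h_i,\qquad c=a-a',\qquad q=[y,x_n]-c\ \in\mathfrak g_F .$$
Then $\gamma(c)^p=\gamma(a)^p-\gamma(a)$ for all $\gamma\in\Lambda^*$. In particular $\alpha(c)=\beta(c)=0$. So $c$ kills $\xi$ and commutes with $x_n$ and $y$. By (7), the operator $q^p=[y,x_n]^p-c^p$ vanishes on every quotient $\xi^iV/\xi^{i+1}V$.

Let $u$ be transcendental over $F$, and put
$$w=x_n+uq .$$
As $x_n$ vanishes on the same quotients, $w$ acts nilpotently on $V$. Since $V$ is a faithful restricted module, $w$ is nilpotent.

Finally, $y-b$ and $x_n$ lie in $\mathfrak m_\Omega$, and $[b,x_n]=[b,x]=x$. So, modulo $\mathfrak m_\Omega$,
$$q\equiv[b,x_n]-c=x-c\equiv a-c=a' .$$
This is a nonzero element of $T$, so $q\notin\mathfrak m_\Omega$.

Thus $C(w)=C(x_n)+C(q)$ generates a $p$-subalgebra strictly containing $\mathfrak m$. By Step 2, it generates $\mathfrak g$. Lemma 1, applied to $w$, proves Theorem B and hence Theorem A. ∎
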